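# Multi-Sender Disclosure and Information Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize when competition among many biased senders is guaranteed to reveal the truth if their evidence is dispersed and correlated. Without message costs, the answer turns on the senders' attitude to risk. Risk-neutral senders aggregate information if and only if the evidence can be scored so that better states earn higher expected scores. Risk-loving senders need only a separate score for each cutoff value. A guarantee for all monotone preferences requires evidence that is almost unambiguously favorable to whoever holds it. Any disclosure cost prevents aggregation. Any concealment cost makes full disclosure the unique equilibrium among sufficiently many risk-neutral or risk-loving senders, provided their pooled evidence determines the truth.

## 1. Introduction

A regulator assessing a drug hears from manufacturers, insurers, and patient groups. A court handling a mass tort hears from hundreds of interested witnesses. Nobody in these settings knows the whole truth, and everybody can withhold his piece of it. Will the truth come out if enough parties compete? Does it matter whether they are on the same side, or what it costs them to speak?

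Milgrom and Roberts (1986) gave the classic affirmative answer for parties who all know the state. Kartik, Lee, and Suen (2026), henceforth KLS, take up dispersed evidence. Their model has two states, conditionally independent signals, and payoffs that are linear in the belief of a decision maker (DM). They show that disclosures are complements under a concealment cost and substitutes under a disclosure cost, so that another sender can hurt the DM. They do not determine what competition ultimately achieves. They also judge that a general treatment of correlated signals seems intractable, and they show that nonlinear payoffs can reverse their comparative statics.

We determine what competition ultimately guarantees, without any of those three restrictions. Senders may hold different kinds of evidence, their signals may be correlated given the payoff-relevant value, and their payoffs may be nonlinear. Like them, the DM may have private information. We say that *information aggregates* if, as senders become numerous, she learns the value in every equilibrium and whatever her own information is.

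**Results.** A *score* awards points to each possible piece of evidence. The following conditions on the evidence are successively stronger.

- *Identified:* any two states with different values can be told apart by some score.
- *Separable:* for each cutoff, some score has a higher expectation in all states above the cutoff than in all states below it.
- *Scorable:* a single score works for all cutoffs.
- *One-sided:* whichever comparisons between states are unresolved, some sender may hold evidence that helps him in some of them and hurts him only negligibly in the rest.

Theorem 1 shows that each entry of the table is necessary and sufficient for aggregation.

| Senders' utilities | Concealment cost | No cost | Disclosure cost |
|---|---|---|---|
| Strictly convex | identified | separable | never |
| Linear | identified | scorable | never |
| All monotone utilities | weakly one-sided | one-sided | never |

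The two conditions in the last row coincide when there are finitely many signals.

The common logic is that competition continues until one more sender would have no reason to speak. The amount the DM can fail to learn therefore depends on which kinds of uncertainty keep a sender quiet. A risk-loving sender stays quiet only if his evidence would never move the DM's estimate. A risk-neutral sender also stays quiet if it would help in some contingencies and hurt equally in others. A risk-averse sender may stay quiet merely because it could hurt.

The main technical step (Lemma 2) shows that this logic holds up to an error that is small *relative to the DM's remaining uncertainty*. Rates follow. With linear utilities, no cost, and scorable evidence, the DM's mean squared error falls exponentially in the number of senders, in every equilibrium. With a small disclosure cost $c$, her worst-case limiting error is exactly $\kappa c$, where $\kappa$ is the value of a linear program (Theorem 2). The first two rows of the table extend to general state spaces (Theorem 3).

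**Implications.** In the two-state model of KLS, all our conditions say only that signals are informative. Once signals are correlated, the conditions come apart and small costs can have large effects. We exhibit an open set of parameters for which the DM's error is bounded away from zero uniformly over all equilibria, all numbers of senders, and all positive disclosure costs. For the same parameters, an arbitrarily small net concealment cost yields full learning.

Opposing interests do not affect *whether* information aggregates in the first two rows of the table. They can be decisive in the third row, and they can reduce the loss caused by a disclosure cost. Procedure matters too: if risk-neutral senders speak publicly and in turn, separability suffices.

**Other related literature.** Lipman and Seppi (1995), Shin (1998), Bhattacharya and Mukherjee (2013), and, with lying costs, Sanesi and Vaccari (2026) study competing senders who have the same information when informed. Okuno-Fujiwara, Postlewaite, and Suzumura (1990) and Hagenbach, Koessler, and Perez-Richet (2014) obtain full disclosure of dispersed information through skeptical beliefs. That route is closed here because, as in Dye (1985), silence may be innocent.

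Separability is not our condition. For partitional information it is that of DeMarzo and Skiadas (1999) and Ostrovsky (2012), and Lemma 1(a) is their duality. Related conditions characterize aggregation in auctions (Siga and Mihm, 2021) and elections (Barelli, Bhattacharya, and Siga, 2022). Scorability is an additive representation of the kind studied by Scott (1964). To our knowledge, no such characterization was available for disclosure.

Several ingredients have antecedents. That costs preclude full aggregation echoes Grossman and Stiglitz (1980) and, for costly reporting under common interests, Osborne, Rosenthal, and Stewart (2020). Bond and Zeng (2022) show that risk aversion can silence a sender who is unsure of his audience, and Quigley and Walther (2024) show that outside information can crowd out disclosure. Fudenberg, Levine, and Pesendorfer (1998) and Al-Najjar and Smorodinsky (2000) bound players' average influence in absolute terms. Our use of scores in the linear case resembles the use of calibration and multiaccuracy in learning theory (Gollakota et al., 2023).

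**Outline.** Section 2 sets up the model. Section 3 studies a benchmark with one unexpected sender, Section 4 contains the main results, and Section 5 extends them. Section 6 concludes. The Appendix has the proofs and two examples.

## 2. Model

**Players.** A state $\theta$ is drawn from a finite set $\Theta$ according to a full-support prior $\pi$. Its *value* is $v(\theta)\in[0,1]$, and $v$ is not constant. A DM with belief $\mu$ forms the estimate $\beta(\mu):=\mathbb E_\mu[v]$.

There are $K$ groups of $n$ senders each. A sender in group $k$ has bias $b_k\in\{-1,1\}$ and utility $V_k(\beta)$. For some $M\ge1$, every difference quotient of $b_kV_k$ lies in $[1/M,M]$. Utilities are *linear* if $V_k(\beta)=b_k\beta$.

**Information.** Each sender $i$ in group $k$ has a signal $s_i$ in a standard Borel space $S_k$, with distribution $F_k(\cdot|\theta)$. He observes it with probability $p\in(0,1)$, independently of everything else, and is otherwise uninformed. The DM privately observes an *own signal* $z$ from an arbitrary, commonly known experiment, which may be uninformative.

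All signals are independent given $\theta$. Because distinct states can have the same value, they may be correlated given $v$. Let $F_k$ be the unconditional distribution of a group's signal, and let $f_k(s|\theta)$ be the density of $F_k(\cdot|\theta)$ with respect to $F_k$. Write $f_k(s|\mu):=\sum_\theta\mu(\theta)f_k(s|\theta)$. Then $f_k(s|\pi)=1$ and $f_k(s|\theta)\le1/\pi(\theta)$.

**Communication.** An informed sender either discloses, sending $m_i=s_i$, or is silent, sending $m_i=\phi$. An uninformed sender must be silent. A strategy is a measurable probability of disclosure $\sigma_i:S_k\to[0,1]$. We do not require strategies to be symmetric or to have thresholds.

**Message costs.** Disclosure carries a net cost $c\in\mathbb R$. Following KLS, we call $c>0$ a disclosure cost and $c<0$ a concealment cost.

**Timing.** Messages are simultaneous. The DM then updates by Bayes' rule, taking any disclosure at face value. Let $G_i(s)$ be sender $i$'s expected gain in $V_k$ from disclosing $s$ rather than concealing it. An *equilibrium* is a profile such that, for all $i$ and almost all $s$,
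$$\sigma_i(s)>0\Rightarrow G_i(s)\ge c,\qquad \sigma_i(s)<1\Rightarrow G_i(s)\le c.$$
The Appendix shows that an equilibrium exists.

**Aggregation.** For a distribution $\tau$ of beliefs, define the *loss*
$$L(\tau):=\int\operatorname{Var}_\mu(v)\,\tau(d\mu).$$
An *outcome* is a distribution of beliefs with mean $\pi$. The outcome of an equilibrium is the distribution of the DM's posterior, so its loss $L$ is her mean squared error. We write $L_0$ for her loss from using $z$ alone.

Let $L_n^*(c)$ be the supremum of $L$ over all own signals and all equilibria. *Information aggregates* if $L_n^*(c)\to0$ as $n\to\infty$.

## 3. An Unexpected-Sender Benchmark

Call $r=(\theta,\theta')$ a *ranked pair* if $v(\theta)>v(\theta')$, and let $R$ be the set of ranked pairs. For a function $x$ on $\Theta$, put $\Delta_rx:=x(\theta)-x(\theta')$. Define
$$w_r(\mu):=\mu(\theta)\mu(\theta')\Delta_rv,\qquad w_r(\tau):=\int w_r(\mu)\,\tau(d\mu),\qquad d_{kr}(s):=\Delta_rf_k(s|\cdot).$$
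The weight $w_r$ measures the DM's confusion between the two states. We have
$$\operatorname{Cov}_\mu(v,x)=\sum_rw_r(\mu)\Delta_rx,\qquad L(\tau)=\sum_rw_r(\tau)\Delta_rv.\tag{1}$$
If $\mu^s$ is the update of $\mu$ on a signal $s$ from group $k$, Bayes' rule gives
$$f_k(s|\mu)\big[\beta(\mu^s)-\beta(\mu)\big]=\sum_rw_r(\mu)d_{kr}(s).\tag{2}$$

Suppose the DM's belief is distributed according to an outcome $\tau$. Consider one additional sender of whom she is unaware, so that his silence conveys nothing. His expected gain from disclosing $s$ is
$$\Gamma_k(s,\tau):=\int f_k(s|\mu)\big[V_k(\beta(\mu^s))-V_k(\beta(\mu))\big]\,\tau(d\mu).\tag{3}$$
The integrand, taken to be zero when $f_k(s|\mu)=0$, is bounded and continuous in $\mu$.

For $c\ge0$, call $\tau$ *silencing* if $\Gamma_k(\cdot,\tau)\le c$ almost everywhere for each $k$. If the DM's own signal induces a silencing outcome, then universal silence is an equilibrium for every $n$.

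To describe silencing outcomes, define a *score* as a profile of bounded measurable functions $h_k:S_k\to\mathbb R$. Its expectation in state $\theta$ is
$$H(\theta):=\sum_k\int h_k\,dF_k(\cdot|\theta).$$
For $P\subseteq R$, the favorable and adverse content of a signal are
$$A^+_{kP}(s):=\sum_{r\in P}\big(b_kd_{kr}(s)\big)^+,\qquad A^-_{kP}(s):=\sum_{r\in P}\big(b_kd_{kr}(s)\big)^-,$$
where $x^\pm:=\max\{\pm x,0\}$.

**Definition.** The evidence is:

1. *identified* if for each $r\in R$ some score has $\Delta_rH>0$;
2. *separable* if for each number $y$ some score has $\Delta_rH>0$ for all $r=(\theta,\theta')$ with $v(\theta)>y\ge v(\theta')$;
3. *scorable* if some score has $\Delta_rH>0$ for all $r\in R$;
4. *one-sided* if for each nonempty $P\subseteq R$ and $\varepsilon>0$, some group has $A^-_{kP}<\varepsilon A^+_{kP}$ with positive probability;
5. *weakly one-sided* if for each such $P$ and $\varepsilon$, some group has both $A^-_{kP}<\varepsilon$ and $A^+_{kP}+A^-_{kP}>0$ with positive probability.

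With finitely many signals, conditions 4 and 5 both say that for each $P$ some signal is favorable on at least one pair in $P$ and adverse on none. Informative signals with strictly monotone likelihood ratios satisfy all five conditions.

**Lemma 1.**

(a) *The evidence is separable if and only if every belief $\mu$ with $\operatorname{Cov}_\mu(v,H)=0$ for all scores has $\operatorname{Var}_\mu(v)=0$.*

(b) *It is scorable if and only if every distribution of beliefs $\tau$ with $\int\operatorname{Cov}_\mu(v,H)\,d\tau=0$ for all scores has $L(\tau)=0$.*

**Proposition 1.** *Let $c=0$. Every silencing outcome has zero loss:*

(a) *for given strictly convex utilities, if and only if the evidence is separable;*

(b) *for linear utilities, if and only if it is scorable;*

(c) *for all utilities with the given biases, if and only if it is one-sided.*

*When the condition in (b) or (c) holds, there is $\gamma>0$, depending on the utilities, such that every outcome satisfies*
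$$\sum_k\int\Gamma_k(\cdot,\tau)^+\,dF_k\ \ge\ \gamma L(\tau).\tag{4}$$
*If all biases agree, (c) remains true when only concave utilities are considered.*

Hence one-sided evidence is scorable. Clearly, scorable evidence is separable and separable evidence is identified. None of the converses holds. To see this, let the state be a list of facts $x_k\in\{-1,1\}$, with group $k$ observing $x_k$.

- $v=\frac12+\frac12x_1x_2$ is identified but not separable.
- $v=\frac12+\frac13x_1-\frac16x_1x_2$ is separable, using the scores $x_1+x_2$, $x_1$, and $x_1-x_2$. It is not scorable, because the effect of $x_2$ changes sign with $x_1$.
- $v=\frac12+\frac16(x_1+x_2+x_3)$ is scorable. It is not one-sided: take $P$ to be the three pairs $(x,-x)$ with $x_1+x_2+x_3=1$.

## 4. When Information Aggregates

An actual sender differs from the benchmark sender because his silence is informative and his message is already part of the outcome. The next lemma controls both differences. Let $\bar\sigma_k$ be the average strategy in group $k$. Throughout, $C$ denotes a positive constant that does not depend on $n$, $c$, the own signal, or the equilibrium.

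**Lemma 2.** *Consider any equilibrium, with outcome $\tau$ and loss $L$. For every group $k$ and ranked pair $r$,*
$$\int\Big[\bar\sigma_k\,|\Gamma_k(\cdot,\tau)|+(1-\bar\sigma_k)\big(\Gamma_k(\cdot,\tau)-c\big)^+\Big]dF_k\ \le\ CL\sqrt{\frac{\log(e/L)}{n}},\tag{5}$$
*where the right side is zero if $L=0$, and*
$$w_r(\tau)\le\exp\Big(-\frac{np^2}{8}\Big(\int\bar\sigma_k|d_{kr}|\,dF_k\Big)^2\Big).\tag{6}$$

Inequality (5) says that commonly disclosed evidence is nearly worthless to the next sender, and that commonly concealed evidence is worth at most about $c$ to him. The reason is that a sender has influence only if his message distinguishes two states that the DM still confuses. But if many messages distinguish those states, she no longer confuses them.

**Proposition 2.** *Let $c\ge0$. The limit points of equilibrium outcomes as $n\to\infty$, across own signals, are exactly the silencing outcomes. Consequently,*
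$$\lim_{n\to\infty}L_n^*(c)=\max\{L(\tau):\tau\text{ is a silencing outcome}\}.$$

Proposition 2 applies to any given utilities. Together with the benchmark and a separate argument for concealment costs, it leads to our main result.

**Theorem 1.**

1. (DISCLOSURE COST) *If $c>0$, information does not aggregate. Every equilibrium has $L\ge\min\{L_0,c/C\}$.*

2. (NO COST) *If $c=0$, information aggregates:*

   (a) *for given strictly convex utilities, if and only if the evidence is separable;*

   (b) *for linear utilities, if and only if it is scorable;*

   (c) *for all utilities with the given biases, if and only if it is one-sided.*

   *When the relevant condition holds, $L_n^*(c_n)\to0$ for every sequence $c_n\to0$. In cases (b) and (c), moreover,*
   $$L_n^*(c)\le C\big(c^++e^{-n/C}\big)\quad\text{for all }n\text{ and all }c\in\mathbb R.$$
   *When it fails, there is an own signal with $L_0>0$ (and in (c), a profile of utilities) such that universal silence is an equilibrium for all $n$ and all $c\ge0$.*

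3. (CONCEALMENT COST) *If $c<0$, information aggregates:*

   (a) *for given convex utilities, including linear ones, if and only if the evidence is identified;*

   (b) *for all utilities with the given biases, if and only if it is weakly one-sided.*

   *Whenever it aggregates, disclosure by every informed sender is the unique equilibrium for all large $n$.*

Biases enter only the one-sidedness conditions, and there they can be decisive. Suppose two states have value $0$ and a third has value $1$. Let their distributions over three signals be $(\frac14,0,\frac34)$, $(\frac14,\frac34,0)$, and $(0,\frac12,\frac12)$. Every signal is bad news in some comparison, so any number of upward-biased, risk-averse senders can be silenced. The first signal is bad news in every comparison, so adding a downward-biased group guarantees aggregation when $c\le 0$.

For linear utilities we can measure the damage from a disclosure cost exactly. Define
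$$\kappa:=\inf\Big\{\sum_k\int|h_k|\,dF_k\ :\ b_kh_k\ge0\text{ for all }k,\quad \Delta_rH\ge\Delta_rv\text{ for all }r\in R\Big\}.$$
This is the least expected size of a score that rises at least as fast as the value and awards each group points only in the direction of its bias.

**Theorem 2.** *Suppose utilities are linear and the evidence is scorable. Then $\kappa<\infty$, and $\lim_nL_n^*(c)\le\kappa c$ for all $c\ge0$, with equality for all sufficiently small $c$.*

For instance, let informed senders observe the state. Then $\kappa=\mathbb E[v]-\min v$ if all are biased upward, and $\kappa=\max v-\mathbb E[v]$ if all are biased downward. With both sides present, $\kappa$ is the mean absolute deviation of $v$ from its median. If the prior is concentrated on an intermediate value, opposition thus lowers the worst-case loss by an arbitrarily large factor.

**Discussion.** Theorem 1 characterizes a guarantee. When a condition fails, the DM may still learn the value under some own signals or in some equilibria, and we do not classify those cases.

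The failures are not, however, peculiar to silent equilibria or to an informed DM. At $c=0$, the own signal in part 2 can be replaced by one additional sender who is known to be informed, and who therefore discloses by the usual unraveling argument. In Example 1 of Appendix A.2, the DM has no own signal and the evidence is separable. Yet her loss is at least $1/36$ in every equilibrium for every $c>0$. Example 2 gives a similar uniform bound on an open set of parameters.

## 5. Extensions

### 5.1. General State Spaces

Let $\Theta$ be any standard Borel space, with $v$ measurable and each $F_k(\cdot|\theta)$ an arbitrary kernel. Densities need not exist. By de Finetti's theorem, this allows any correlation among an infinite exchangeable population of senders, including perfect correlation. After sender $i$ discloses, expectedly or not, the DM's estimate is $\mathbb E[v\mid z,m_{-i},s_i]$.

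Identification is defined as before. Separability and scorability are now defined by the conditions in Lemma 1. In particular, the evidence is scorable if some score has $H(\theta)>H(\theta')$ whenever $v(\theta)>v(\theta')$. The next result concerns all equilibria, and we do not assert existence at this level of generality.

**Theorem 3.** *With a general state space:*

1. *If $c>0$, every equilibrium has $L\ge L_0\big/\big(1+\frac{KM^2}{(1-p)c^2}\big)$.*
2. *If $c=0$ and utilities are strictly convex (respectively, linear), information aggregates for every prior if and only if the evidence is separable (respectively, scorable).*
3. *If $c<0$ and utilities are convex, information aggregates for every prior if and only if the evidence is identified.*

### 5.2. Sequential Reporting

Return to finite $\Theta$, with linear utilities and $c=0$. Let infinitely many senders speak one at a time, with the groups taking turns. The signal $z$ and all earlier messages are public. Beliefs follow Bayes' rule from every history onward, and payoffs depend on the DM's estimate given all messages.

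**Proposition 3.** *The sequential game has a perfect Bayesian equilibrium. The DM learns $v$ almost surely in every such equilibrium, for every $z$, if and only if the evidence is separable.*

An open hearing therefore guarantees the truth in strictly more environments than sealed submissions do. A late speaker knows the context in which his evidence will be read, so its effects cannot cancel across contexts.

### 5.3. State-Dependent Preferences

Suppose instead that a sender's utility is $-(\beta-v(\theta)-b_k)^2$, for an arbitrary real bias $b_k$. Define $\Gamma_k$ again as the unexpected sender's gain. The proof of Lemma 2 uses only that utility is Lipschitz in $\beta$, so it still applies.

Now $\int\Gamma_k\,dF_k$ equals the expectation of $(\beta(\mu^s)-\beta(\mu))^2$. Hence an outcome is silencing at $c=0$ exactly when signals almost surely leave the estimate unchanged. As in the strictly convex case, information then aggregates if and only if the evidence is separable, however large the biases are.

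## 6. Conclusion

When evidence is dispersed, it is not enough that the interested parties jointly know the truth. Someone must expect to gain from supplying each missing piece, without knowing what else the DM has heard. Our conditions say exactly when that is assured. Where they fail, more senders of the same kinds need not help. With risk-neutral senders, a slight net penalty for concealment is enough to bring out every value that the evidence identifies.

## A. Appendix

### A.1. Proofs

**Existence of equilibrium.** Each strategy set is convex, compact, and metrizable in the weak\* topology of $L^\infty(F_k)$. The probabilities of silence, $q_j(\theta)\in[1-p,1]$, are continuous in this topology.

The gain $G_i(s)$ is a finite sum over the sets $J$ of other senders who disclose. Each term integrates $\prod_{j\in J}\sigma_j(s_j)$ against a bounded function that depends on the strategies only through $q$, and does so continuously. Products of bounded weak\* convergent sequences in distinct variables converge weak\*. So along any convergent sequence of profiles, $G_i$ converges pointwise, and hence in $L^1$.

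The correspondence that selects the maximizers $\sigma_i'$ of $\int\sigma_i'(G_i-c)\,dF_k$ therefore has a closed graph and nonempty convex values. The Kakutani–Fan–Glicksberg theorem gives an equilibrium. ∎

We repeatedly use *dilution*. Take any distribution of beliefs and any $\lambda\in(0,\min_\theta\pi(\theta)]$. Give the distribution weight $\lambda$, and put the remaining weight on degenerate beliefs so that the mean is $\pi$. The result is an outcome in which $L$, each $w_r$, and the expression (3) are multiplied by $\lambda$.

**Proof of Lemma 1.** For nonempty $P\subseteq R$, the vectors $(\Delta_rH)_{r\in P}$ form a linear subspace. By Gordan's theorem, either it contains a strictly positive vector, or there is a nonzero $a\in\mathbb R^P_+$ with
$$\sum_{r\in P}a_r\Delta_rH=0\quad\text{for all scores.}\tag{7}$$

(a) Suppose the evidence is separable and $\operatorname{Var}_\mu(v)>0$. Let $y=\beta(\mu)$. There are a score and a number $t$ with $H>t$ where $v>y$ and $H<t$ elsewhere. Then $\operatorname{Cov}_\mu(v,H)=\mathbb E_\mu[(v-y)(H-t)]>0$.

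Conversely, suppose separability fails at $y$. Raising $y$ slightly, we may assume it is not a value of $v$. Take $a$ as in (7) for the pairs that straddle $y$, and set
$$\mu(\theta)\ \propto\ \frac{\sum_{r\ni\theta}a_r}{|v(\theta)-y|}.$$
For every function $x$, $\mathbb E_\mu[(v-y)x]$ is a fixed multiple of $\sum_ra_r\Delta_rx$. Taking $x=1$ gives $\beta(\mu)=y$, so $\operatorname{Var}_\mu(v)>0$. Taking $x=H$ gives $\operatorname{Cov}_\mu(v,H)=0$.

(b) If all $\Delta_rH>0$ and $L(\tau)>0$, then (1) gives $\int\operatorname{Cov}_\mu(v,H)\,d\tau>0$. If the evidence is not scorable, take $a$ as in (7) with $P=R$. Let $\tau$ put mass proportional to $a_r/\Delta_rv$ on the uniform belief over the pair $r$. Then $w(\tau)$ is a positive multiple of $a$, so the loss is positive and all the expected covariances vanish. ∎

The necessity of the one-sidedness conditions rests on the following construction.

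**Lemma 3.** *Fix a nonempty $P\subseteq R$ and $\varepsilon\in(0,1)$. There are utilities with the given biases, an outcome $\tau$ with $L(\tau)>0$, and $\lambda>0$ such that*
$$\Gamma_k(\cdot,\tau)\le\lambda\big(\varepsilon A^+_{kP}-A^-_{kP}\big)\quad\text{for all }k.$$
*Each nondegenerate belief in the support of $\tau$ is supported on a pair in $P$. If all biases agree, the utilities can be taken concave.*

**Proof.** Let $u_0<\dots<u_J$ be the values of $v$, and let $y_j$ be the midpoint of $[u_{j-1},u_j]$. Let $\ell$ be the smallest half-length of these intervals, and put $\alpha:=\varepsilon\ell$.

Make $V_k$ continuous and piecewise linear as follows. Within $[u_{j-1},u_j]$, its absolute slope is $\alpha^j$ on the side of $y_j$ that group $k$ dislikes and $\alpha^{j+1}$ on the other side. Extend it linearly outside $[u_0,u_J]$.

For $r=(\theta,\theta')\in P$, define $j(r)$ by $v(\theta')=u_{j(r)-1}$. Let $\mu_r$ be the belief on this pair with estimate $y_{j(r)}$. Writing $j=j(r)$, every update of $\mu_r$ has an estimate in $[u_{j-1},u_J]$. Within that interval:

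- A favorable move from $y_j$ meets only absolute slopes of at most $\alpha^{j+1}$.
- An adverse move of length $x\le1$ costs at least $\alpha^j\min\{x,\ell\}\ge\alpha^j\ell x$.

By (2), the integrand in (3) at $\mu_r$ is thus at most
$$w_r(\mu_r)\,\alpha^{j}\ell\,\big[\varepsilon(b_kd_{kr})^+-(b_kd_{kr})^-\big].$$
Mix the beliefs $\mu_r$ with weights proportional to $1/(w_r(\mu_r)\alpha^{j(r)})$, and dilute. This gives the inequality.

When $b_k=1$, the successive slopes are $\alpha,\alpha^2,\alpha^2,\alpha^3,\dots$, so $V_k$ is concave. When all biases are downward, apply the construction to $1-v$. ∎

**Proof of Proposition 1.** (a) By Jensen's inequality, $\int\Gamma_k\,dF_k\ge0$. By strict convexity, equality requires both sides of (2) to vanish for $\tau$-almost all $\mu$ and almost all $s$. So under a silencing outcome, almost every $\mu$ has $\operatorname{Cov}_\mu(v,H)=0$ for all scores. Separability and Lemma 1 then give $L(\tau)=0$.

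If separability fails, Lemma 1 supplies a belief with positive variance at which (2) vanishes almost everywhere. Diluting it gives $\Gamma_k=0$ almost everywhere.

(b) With linear utilities, (2) gives
$$\Gamma_k(s,\tau)=b_k\sum_rw_r(\tau)d_{kr}(s).\tag{8}$$
This function has mean zero under $F_k$, so $\tau$ is silencing exactly when it vanishes almost everywhere for each $k$. By (1), that is equivalent to $\int\operatorname{Cov}_\mu(v,H)\,d\tau=0$ for all scores. Lemma 1 and dilution give the equivalence.

(c) By (2) and the bounds on slopes,
$$\Gamma_k(s,\tau)\ \ge\ \sum_rw_r(\tau)\Big[\tfrac1M(b_kd_{kr}(s))^+-M(b_kd_{kr}(s))^-\Big].\tag{9}$$
Let $w\in\mathbb R_+^R$ be nonzero, with support $P$. Apply one-sidedness with $\varepsilon=\min_Pw_r/(M^2\max_Pw_r)$. Then for some group, the right side of (9) evaluated at $w$ is positive with positive probability. This proves sufficiency.

If one-sidedness fails, there are $P$ and $\varepsilon\in(0,1)$ with $A^-_{kP}\ge\varepsilon A^+_{kP}$ almost everywhere for all $k$. Lemma 3 then gives a silencing outcome with positive loss, and also the claim about concave utilities.

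Finally, let $\Phi(w)$ be the sum over $k$ of the integral of the positive part of the right side of (8) in case (b), or of (9) in case (c). This function is continuous and positively homogeneous. Under the relevant condition it is positive at every nonzero $w\ge0$. Its minimum $\gamma$ on the compact set $\{w\ge0:\sum_rw_r\Delta_rv=1\}$ satisfies (4). ∎

**Proof of Lemma 2.** For $r=(\theta,\theta')$, let $t_{ir}\in[0,2]$ be the $L^1$ distance between the distributions of $m_i$ in the two states. Put
$$\rho_r:=\exp\Big(-\tfrac18\sum_jt_{jr}^2\Big),$$
where the sum is over all senders.

*Step 1: Informative messages remove confusion.* The *affinity* of two densities $g,g'$ is $\int\sqrt{gg'}$. It multiplies across independent observations. By Cauchy–Schwarz, densities at $L^1$ distance $t$ have affinity at most $\sqrt{1-t^2/4}\le e^{-t^2/8}$.

If $\nu$ is the posterior given an observation $Y$, then $\mathbb E\sqrt{\nu(\theta)\nu(\theta')}$ equals $\sqrt{\pi(\theta)\pi(\theta')}$ times the affinity of the distributions of $Y$ in the two states. Also $w_r(\nu)\le\frac12\sqrt{\nu(\theta)\nu(\theta')}$. Since $\frac12e^{1/2}<1$, it follows that
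$$\mathbb E\,w_r(\nu)\le\rho_r\quad\text{whenever }Y\text{ includes all messages but at most one.}\tag{10}$$
For $i$ in group $k$, we have $t_{ir}\ge p\int\sigma_i|d_{kr}|\,dF_k$. So (10) and Cauchy–Schwarz give (6).

*Step 2: The influence of one message.* Fix $i$ in group $k$, and let $Y_0=(z,m_{-i})$. Let $s'$ be a further signal of group $k$, independent of everything else given $\theta$. Write $\beta$ for the DM's equilibrium estimate and $\beta^\phi$ for her estimate after $(Y_0,\phi)$.

Sender $i$ is uninformed with probability $1-p$, independently of $(\theta,Y_0)$, and then $\beta=\beta^\phi$. Hence $\mathbb E(v-\beta^\phi)^2\le L/(1-p)$.

Let $Y$ be either $Y_0$ or $(Y_0,s')$, with posterior $\nu$. Since $\beta^\phi$ is a function of $Y$, we have $\mathbb E\operatorname{Var}_\nu(v)\le L/(1-p)$. Together with (1) and (10), this gives
$$\mathbb E\,w_r(\nu)\le C_1\min\{L,\rho_r\},\qquad C_1:=\frac1{(1-p)\min_r\Delta_rv}.$$
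Now apply (2) to the experiment $m_i$ at the belief $\nu$, take absolute values, and integrate. For both choices of $Y$,
$$\mathbb E\big|\mathbb E[v|Y,m_i]-\mathbb E[v|Y]\big|\ \le\ \eta_i:=C_1\sum_r\min\{L,\rho_r\}\,t_{ir}.\tag{11}$$
Take $Y=Y_0$ and restrict to the event that $i$ is uninformed. This gives $\mathbb E|\beta^\phi-\mathbb E[v|Y_0]|\le\eta_i/(1-p)$, and therefore
$$\mathbb E|\beta-\beta^\phi|\le2\eta_i/(1-p).\tag{12}$$

*Step 3: Comparing the two gains.* Because $(\theta,Y_0,s')$ and $(\theta,Y_0,s_i)$ have the same distribution,
$$G_i(s')=\mathbb E\big[V_k(\mathbb E[v|Y_0,s'])-V_k(\beta^\phi)\,\big|\,s'\big].$$
By definition,
$$\Gamma_k(s',\tau)=\mathbb E\big[V_k(\mathbb E[v|Y_0,m_i,s'])-V_k(\beta)\,\big|\,s'\big].$$
Thus (11) and (12) imply $\int|\Gamma_k-G_i|\,dF_k\le3M\eta_i/(1-p)$.

Restricting to the event that $i$ discloses shows that $p\int\sigma_i|G_i|\,dF_k\le M\,\mathbb E|\beta-\beta^\phi|$. Equilibrium requires $(1-\sigma_i)(G_i-c)^+=0$ almost everywhere. Combining these facts,
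$$\int\big[\sigma_i|\Gamma_k|+(1-\sigma_i)(\Gamma_k-c)^+\big]dF_k\le\frac{5M\eta_i}{p(1-p)}.$$

*Step 4: Averaging.* By Cauchy–Schwarz, the average of $t_{ir}$ over group $k$ is at most $\sqrt{8\log(1/\rho_r)/n}$. Moreover,
$$\min\{L,\rho_r\}\sqrt{\log(1/\rho_r)}\le L\sqrt{\log(e/L)}.$$
This is immediate if $\rho_r\ge L$. Otherwise it holds because $x\sqrt{\log(e/x)}$ is increasing on $(0,1]$. Averaging Step 3 over the group now gives (5). ∎

**Proof of Proposition 2.** For any $c\in\mathbb R$, (5) implies
$$\int\big(\Gamma_k(\cdot,\tau)-c^+\big)^+dF_k\le CL\sqrt{\log(e/L)/n}.\tag{13}$$
If equilibrium outcomes $\tau_n$ converge weakly to $\tau$, then $\Gamma_k(\cdot,\tau_n)\to\Gamma_k(\cdot,\tau)$ pointwise and boundedly. So (13) shows that $\tau$ is silencing. Conversely, any silencing outcome is induced by some own signal, and it is then an equilibrium outcome for every $n$. The formula follows because the set of outcomes is compact and $L$ is continuous. ∎

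**Proof of Theorem 1.** We first bound individual gains. In the notation of Lemma 2, and with $\underline\pi:=\min_\theta\pi(\theta)$,
$$|G_i(s)|\le M\,\mathbb E\big[|v-\beta^\phi|\,\big|\,s_i=s\big]\le\frac M{\underline\pi}\,\mathbb E|v-\beta^\phi|\le\frac{M\,\mathbb E|v-\beta|}{\underline\pi(1-p)}.$$
Also $\mathbb E_\mu|v-\beta(\mu)|\le2\sum_rw_r(\mu)\le2\operatorname{Var}_\mu(v)/\min_r\Delta_rv$. Hence
$$|G_i(s)|\le CL.\tag{14}$$

*Part 1.* If $L<c/C$, then (14) implies that nobody discloses, so $L=L_0$. An uninformative own signal has $L_0>0$, so information does not aggregate.

*Part 2.* If $c_n\to0$, then (13) shows that every limit of equilibrium outcomes is silencing at cost zero. Proposition 1 gives sufficiency. It also gives the claim about failure, because an outcome that is silencing at cost zero is silencing at every $c\ge0$.

In cases (b) and (c), combine (4) and (13) to get
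$$\gamma L\le Kc^++KCL\sqrt{\log(e/L)/n}.$$
One of the two terms on the right is at least $\gamma L/2$. So either $L\le2Kc^+/\gamma$ or $L\le\exp\big(1-n\gamma^2/(4K^2C^2)\big)$.

*Part 3, sufficiency.* Suppose information does not aggregate. Then along some sequence $n\to\infty$, equilibrium outcomes converge to some $\tau$ with $L(\tau)>0$. Let
$$P:=\{r:w_r(\tau)>0\}\ne\emptyset,\qquad N_k:=\{s:A^+_{kP}(s)+A^-_{kP}(s)>0\}.$$
By (6), $\int\bar\sigma_k|d_{kr}|\,dF_k\to0$ for each $r\in P$. Hence $\bar\sigma_k\to0$ in measure on $N_k$. Then (5) gives $\Gamma_k(\cdot,\tau)\le c<0$ almost everywhere on $N_k$. Outside $N_k$, (2) gives $\Gamma_k(\cdot,\tau)=0$.

With convex utilities, Jensen's inequality gives $0\le\int\Gamma_k\,dF_k\le cF_k(N_k)$. So every $N_k$ is null, and the evidence is not identified. With arbitrary utilities, (9) and $w_r\le1$ give $\Gamma_k\ge-MA^-_{kP}$. So $A^-_{kP}\ge|c|/M$ almost everywhere on every $N_k$, and the evidence is not weakly one-sided.

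*Part 3, necessity.* Suppose the states of some ranked pair generate the same signal distributions in every group, and let the own signal be uninformative. The posterior odds of the two states never change. Hence $\mathbb E[\mu(\theta)\mu(\theta')]\ge\pi(\theta)\pi(\theta')$, and the loss is bounded away from zero.

If weak one-sidedness fails, there are $P$ and $\varepsilon_0>0$ such that $A^-_{kP}\ge\varepsilon_0$ almost everywhere on each corresponding set $N_k$. Since $A^+_{kP}$ is bounded, Lemma 3 with small $\varepsilon$ gives $\Gamma_k\le-\lambda\varepsilon_0/2$ there. Scale the utilities so that this bound is below $c$, and let the own signal induce the outcome in Lemma 3.

Let each sender disclose exactly the signals outside $N_k$. Messages then have the same distribution in the two states of each pair in $P$, so they do not change the DM's belief. Thus $G_i=\Gamma_k$, which is below $c$ on $N_k$ and equals $0>c$ elsewhere. This is an equilibrium with the same positive loss for every $n$.

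Finally, if information aggregates, (14) gives $G_i>c$ in every equilibrium once $n$ is large. Every informed sender then discloses. Since an equilibrium exists, this is the unique one. ∎

**Proof of Theorem 2.** For $y\in\mathbb R^R$, let $\kappa(y)$ be the infimum defining $\kappa$ with $y_r$ in place of $\Delta_rv$. It is finite: scale a score that has all $\Delta_rH>0$, and add constants to obtain the required signs.

If $\tau$ is silencing and $h$ is feasible for $\kappa$, then (1) and (8) give
$$L(\tau)\le\sum_rw_r(\tau)\Delta_rH=\sum_k\int|h_k|\,\Gamma_k\,dF_k\le c\sum_k\int|h_k|\,dF_k.$$
Proposition 2 yields the upper bound.

For the lower bound, note that $\kappa(\cdot)$ is sublinear. By the Hahn–Banach theorem, there is $a\in\mathbb R^R$ with $a\cdot y\le\kappa(y)$ for all $y$ and $\sum_ra_r\Delta_rv=\kappa$. Since $\kappa(y)=0$ for $y\le0$, we have $a\ge0$.

Take $y_r=\Delta_rH$ for the score whose only nonzero component is $h_k=b_k\mathbf 1_B$. This gives $\int_Bb_k\sum_ra_rd_{kr}\,dF_k\le F_k(B)$ for every measurable $B$. Hence $b_k\sum_ra_rd_{kr}\le1$ almost everywhere.

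For small $c$, there is an outcome that puts mass $4ca_r/\Delta_rv$ on the uniform belief over each pair $r$ and the rest on degenerate beliefs. It has $w(\tau)=ca$. By (8) it is silencing, and its loss is $\kappa c$. ∎

**Proof of Theorem 3.** Let $I_i$ indicate that sender $i$ is informed. Sums over $i$ below run over one group $k$.

*Part 1.* Let $D_i$ indicate that $i$ would disclose if informed, and let $Q_k:=p\sum_i\mathbb E[D_i]$ be the group's expected number of disclosures. Since $I_i$ is independent of all other primitive random variables,
$$\mathbb E\Big[(V_k(\beta)-V_k(v))\sum_iD_i(I_i-p)\Big]=p(1-p)\sum_i\int\sigma_iG_i\,dF_k\ \ge\ (1-p)cQ_k.$$
The variables $D_i(I_i-p)$ have mean zero and are uncorrelated. By Cauchy–Schwarz, the left side is at most $M\sqrt{L(1-p)Q_k}$. Hence $Q_k\le M^2L/((1-p)c^2)$.

The DM's estimate after universal silence is a function of $z$ alone, and it equals $\beta$ unless somebody discloses. So $L_0\le L+\sum_kQ_k$, which proves the claim.

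*Parts 2 and 3, sufficiency.* Take any sequence of own signals and equilibria with $n\to\infty$. Choose a countable generating algebra in each $S_k$, and write $H_B(\theta):=F_k(B|\theta)$ for its members $B$. A covariance, or expected covariance, with $v$ that vanishes for all these $H_B$ vanishes for all scores, because it is a finite signed measure in $B$.

Any Borel map from a Polish space to $[0,1]^{\mathbb N}$ becomes continuous under a finer Polish topology with the same Borel sets (Kechris, 1995, Theorem 13.11). So we may assume that $v$ and all the $H_B$ are continuous. The outcomes share the mean $\pi$, so they are tight by Markov's inequality and Prokhorov's theorem. It suffices to show that any subsequential limit $\tau$ has zero loss.

Let $\beta_i:=\mathbb E[v|z,m_{-i},s_i]$. Given $\theta$, the average of $I_i\mathbf 1_B(s_i)$ has mean $pH_B(\theta)$ and variance at most $1/n$. For any uniformly bounded function $X$ of $(z,m)$, iterated expectations therefore give
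$$\frac1n\sum_i\mathbb E\big[XI_i\mathbf 1_B(s_i)(\beta_i-\beta)\big]=\frac1n\sum_i\mathbb E\big[XI_i\mathbf 1_B(s_i)(v-\beta)\big]=p\,\mathbb E\big[X\operatorname{Cov}_\mu(v,H_B)\big]+O(n^{-1/2}),\tag{15}$$
where $\mu$ is the DM's posterior. Since $\beta_i=\beta$ when $i$ discloses, equilibrium implies
$$\mathbb E\big[I_i\mathbf 1_B(s_i)(V_k(\beta_i)-V_k(\beta))\big]\le cp\int_B(1-\sigma_i)\,dF_k.\tag{16}$$

Suppose utilities are linear and $c=0$. Apply (15) with $X=1$, and (16), to both $B$ and its complement. This gives $\int\operatorname{Cov}_\mu(v,H_B)\,d\tau=0$, so scorability implies $L(\tau)=0$.

Now suppose utilities are convex. Let $V_k'$ be a bounded selection of subgradients, and put
$$Z_i:=I_i\big[V_k(\beta_i)-V_k(\beta)-V_k'(\beta)(\beta_i-\beta)\big]\ge0.$$
Use (15) and (16) with $B=S_k$ and $X=V_k'(\beta)$. For $c\le0$, they give
$$\frac1n\sum_i\mathbb E[Z_i]+|c|\,p\int(1-\bar\sigma_k)\,dF_k=O(n^{-1/2}).$$

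Consider $c=0$ and strictly convex $V_k$. We have $Z_i\ge I_i[V_k(\beta_i)+V_k(\beta)-2V_k(\frac{\beta_i+\beta}2)]$, and the bracket is bounded away from zero whenever $|\beta_i-\beta|$ is. Hence $\frac1n\sum_i\mathbb E[I_i|\beta_i-\beta|]\to0$. Taking $X$ in (15) to be the sign of the covariance gives $\int|\operatorname{Cov}_\mu(v,H_B)|\,d\tau=0$. Separability then implies $L(\tau)=0$.

If $c<0$, the expected fraction of senders who conceal tends to zero. The fraction of group $k$ who disclose a signal in $B$ is then a consistent estimator of $pH_B(\theta)$. So every $H_B$ has zero variance under $\tau$-almost every belief. Such a belief is concentrated on states with identical signal distributions, and identification implies $L(\tau)=0$.

*Necessity.* If separability fails, take as the prior a belief that violates it, with no own signal. Then $\mathbb E[v|s_i]$ is almost surely constant, so silence is an equilibrium. If scorability fails, take a distribution $\tau$ that violates it. Let its mean be the prior, and let the own signal induce it. Under silence, $\mathbb E[(v-\beta)h(s_i)]=0$ for all bounded $h$, so $G_i=0$ with linear utilities. If identification fails, use a prior on an unidentified ranked pair. ∎

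**Proof of Proposition 3.** Suppose every informed sender discloses after every history. The DM then learns the true signal distributions almost surely, and no single message affects her final estimate. So this profile is an equilibrium.

In any equilibrium, a sender who discloses makes the public belief equal to his own. His expectation of the final estimate is then his expectation of $v$. Because this option is always available,
$$b_k\,\mathbb E[v-\beta\mid z,m_1,\dots,m_{i-1},\,I_i=1,\,s_i]\le0.$$
Let $E$ be an event determined by $z$ and finitely many messages, and let $B\subseteq S_k$ be measurable. Multiply by $\mathbf 1_EI_i\mathbf 1_B(s_i)$, take expectations, and average over later senders of group $k$. The law of large numbers gives
$$b_k\,\mathbb E\big[\mathbf 1_E(v-\beta)F_k(B|\theta)\big]\le0.$$
The left sides for $B$ and its complement sum to zero, so both vanish. Such events $E$ form an algebra that generates the DM's final information. Her final belief thus has $\operatorname{Cov}_\mu(v,H)=0$ almost surely, for each score. The functions $H$ span a finite-dimensional space, so this holds for all scores at once. Separability and Lemma 1 give $\beta=v$ almost surely.

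If separability fails, let $z$ either reveal the state or induce the belief $\mu$ constructed in Lemma 1(a). Prescribe silence until somebody discloses, and disclosure by all informed senders thereafter. At $\mu$, a first discloser expects the estimate $\beta(\mu^s)=\beta(\mu)$, and later senders cannot affect it. This is an equilibrium with positive loss. ∎

### A.2. Examples

Both examples have linear utilities and identified evidence. By Theorem 1, any concealment cost makes information aggregate.

**Example 1.** The state $(x_1,x_2)$ is uniform on $\{-1,1\}^2$, group $k$ observes $x_k$, and $v=\frac12+\frac13x_1-\frac16x_1x_2$. Biases are arbitrary, and there is no own signal.

**Claim 1.** *For all $n$ and all $c>0$, every equilibrium has $L\ge1/36$.*

**Proof.** Under any strategies, $\beta=\frac12+\hat x_1(\frac13-\frac16\hat x_2)$, where $\hat x_k$ is the posterior mean of $x_k$ given group $k$'s messages. The variable $\hat x_1$ has mean zero and is independent of group 2's signals and messages. So every sender in group 2 has $G_i=0$ and stays silent. The loss is therefore at least $\mathbb E\operatorname{Var}(v|x_1)=1/36$. ∎

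**Example 2.** There are three states, with any full-support prior and with $v(2)>\max\{v(1),v(3)\}$. This includes a binary value, $v=(0,1,0)$. The DM's own signal rules out one of the two inferior states, each with equal probability when $\theta=2$.

There is one group, biased upward. Its signal is $s^+$ with probability $x_\theta$ and $s^-$ otherwise, where $0<x_1<x_2<x_3<1$. Assume
$$(1-p)(\sqrt{x_2}-\sqrt{x_1})^2>3(\sqrt{x_3}-\sqrt{x_2})^2,\tag{17}$$
and assume the same inequality for $(1-x_3,1-x_2,1-x_1)$. These conditions define an open set, which contains $x=(0.01,0.5,0.99)$ with $p=1/4$.

**Claim 2.** *There is $\underline L>0$ such that for all $n$ and all $c>0$, every equilibrium has $L\ge\underline L$.*

**Proof.** *Step 1: No sender discloses both signals.* Here $G_i(s)=\mathbb E[v-\beta^\phi|s_i=s]$. So
$$\sum_s\Pr(s)(1-p\sigma_i(s))G_i(s)=\mathbb E[(v-\beta)\mathbf 1_{\{m_i=\phi\}}]=0,$$
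and the two gains cannot both be positive.

*Step 2: All senders who disclose use the same signal.* Suppose $t:=p\sigma_i(s^+)>0$. Let $\xi$ be the change in the DM's estimate when $i$ discloses $s^+$ instead of staying silent. Then
$$\mathbb E[x_\theta\xi]=\mathbb E[x_\theta(v-\beta^\phi)]=\Pr(s^+)G_i(s^+)>0.$$
When state 3 is ruled out, $\xi\ge0$ and $x_\theta\le x_2$. When state 1 is ruled out, both inequalities reverse. Hence
$$\mathbb E\operatorname{Cov}_\mu(v,x)=\mathbb E[x_\theta(v-\beta)]=\mathbb E[x_\theta(1-tx_\theta)\xi]\ge(1-tx_2)\,\mathbb E[x_\theta\xi]>0.$$
By the symmetric argument, a sender who discloses $s^-$ would make the same quantity negative. So the two kinds of sender cannot coexist.

*Step 3: Disclosure of one signal is self-limiting.* If nobody discloses, then $L=L_0>0$. Otherwise assume, by symmetry, that only $s^+$ is disclosed. Step 2 and (1) give
$$\mathbb E[\mu(2)\mu(3)]\le C\,\mathbb E[\mu(1)\mu(2)].$$
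The affinity $\alpha$ of two Bernoulli distributions with means $y,y'\le p$ satisfies
$$\tfrac12(\sqrt y-\sqrt{y'})^2\le1-\alpha\le\tfrac1{2(1-p)}(\sqrt y-\sqrt{y'})^2.$$
Let $\alpha_{\theta\theta'}$ be the affinity of a given sender's message between two states. By (17), $1-\alpha_{12}\ge3(1-\alpha_{23})$, and so $\alpha_{12}\le\alpha_{23}^3$.

Let $\rho>0$ be the product of $\alpha_{23}$ over senders. The own signal has affinity $1/\sqrt2$ between states 2 and 3. As in Step 1 of Lemma 2,
$$\mathbb E[\mu(1)\mu(2)]\le\rho^3,\qquad \mathbb E[\mu(2)\mu(3)]\ge\Big(\mathbb E\sqrt{\mu(2)\mu(3)}\Big)^2=\tfrac12\pi(2)\pi(3)\rho^2.$$
Therefore $\rho\ge\pi(2)\pi(3)/(2C)$. This bounds $\mathbb E[\mu(2)\mu(3)]$, and hence $L$, away from zero. ∎
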